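\documentclass[a4paper]{amsart}
\usepackage{amssymb,tikz-cd}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{observation}[thm]{Observation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\tA}{\mathbb{A}}
\newcommand{\tB}{\mathbb{B}}
\newcommand{\tC}{\mathbb{C}}
\newcommand{\tD}{\mathbb{D}}
\newcommand{\tE}{\mathbb{E}}
\newcommand{\tK}{\mathbb{K}}
\newcommand{\tW}{\mathbb{W}}
\newcommand{\tX}{\mathbb{X}}
\newcommand{\tY}{\mathbb{Y}}
\newcommand{\tZ}{\mathbb{Z}}
\newcommand{\FUN}{\mathrm{FUN}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\FIB}{\mathrm{FIB}}
\newcommand{\AR}{\mathrm{AR}}
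\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\DAR}{\mathrm{DAR}}
\newcommand{\DAr}{\mathrm{DAr}}
\newcommand{\CATI}{\mathrm{CAT}_{\infty}}
\newcommand{\CATIT}{\mathrm{CAT}_{(\infty,2)}}
\newcommand{\lax}{\mathrm{lax}}
\newcommand{\opl}{\mathrm{oplax}}
\newcommand{\dlax}{\text{-}\mathrm{lax}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\coop}{\mathrm{coop}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}

\title{Fibrations and lax Kan extensions for $(\infty,2)$-categories, revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abell\'an, Haugseng and Martini characterized fibrations of $(\infty,2)$-categories by a pullback square and, by way of free fibrations and pushforwards, deduced the existence of partially lax Kan extensions. We give short, mutually independent proofs of both theorems in their full generality. The characterization follows from one factorization of a functor between mapping $\infty$-categories, used twice. The Kan extensions come from the adjoint functor theorem: the preservation of colimits that it requires is dual to a preservation of limits, and this reduces to the closure of fibrations under limits.
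\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two functors between $(\infty,2)$-categories can be compared by transformations whose naturality squares commute, or by \emph{lax} transformations, whose squares are only filled by 2-morphisms. Enriched category theory deals with the first kind, while the second is usually reached through fibrations. In \cite{AHM}, Abell\'an, Haugseng and Martini develop the fibrational approach as a long chain of results. It begins with a pullback criterion for fibrations and ends with the existence of partially lax Kan extensions.

In this paper we reprove the two ends of that chain, without quoting any result of \cite{AHM}. The main simplification concerns the Kan extension theorem, which turns out to need none of the intermediate theory.

\subsubsection*{The pullback criterion}
An $(\infty,2)$-category is \emph{decorated} if it comes with distinguished classes of 1- and 2-morphisms. A functor $p\colon\tE\to\tB$ preserving these is a \emph{partial $(0,1)$-fibration} if the decorated 1-morphisms of $\tB$ have cocartesian lifts, the decorated 2-morphisms have cartesian lifts, and these lifts make up the decoration of $\tE$. When everything in $\tB$ is decorated, $p$ is called a \emph{$(0,1)$-fibration}.

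\begin{thmintro}[{\cite[Theorem 3.4.1]{AHM}}]\label{thm:A}
A functor $p\colon\tE\to\tB$ of decorated $(\infty,2)$-categories is a partial $(0,1)$-fibration if and only if
\[
\begin{tikzcd}
\DAR^{\opl}(\tE)\ar[r,"\ev_0"]\ar[d] & \tE\ar[d,"p"]\\
\DAR^{\opl}(\tB)\ar[r,"\ev_0"'] & \tB
\end{tikzcd}
\]
is a pullback of $(\infty,2)$-categories. The same holds for partial $(i,j)$-fibrations, using $\ev_i$, with oplax arrows if $i\neq j$ and lax arrows if $i=j$.
\end{thmintro}

Here $\DAR^{\opl}(\tE)$ is the locally full part of the oplax arrow $(\infty,2)$-category formed by the decorated arrows and the squares with a decorated 2-morphism. For $(\infty,\infty)$-categories, versions of the criterion are due to Loubaton \cite[Theorem 3.2.2.24]{Lou} and to Gepner and Heine \cite{GH}.

We prove Theorem~\ref{thm:A} in \S\ref{sec:fib}. As in \cite{AHM}, we start from a formula for maps between oplax arrows. We then factor the comparison functor on mapping $\infty$-categories into two base changes. One tests whether a morphism is cocartesian, and the other is the same comparison functor one dimension lower. This replaces the separate criterion for strict arrows and the cube arguments of \cite[\S3.4]{AHM}, and it gives both implications together.

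\subsubsection*{Partially lax Kan extensions}
For a class $I$ of 1-morphisms in $\tA$, a lax transformation between functors on $\tA$ is \emph{$I$-lax} if its naturality squares at $I$ commute. The \emph{$I$-lax limit} of $\phi\colon\tA\to\tC$ is an object representing the presheaf $c\mapsto\Nat^{I\dlax}(\underline c,\phi)$, where $\underline c$ is the constant functor.

\begin{thmintro}[{\cite[\S5.6]{AHM}}]\label{thm:B}
Let $F\colon\tA\to\tB$ be a functor of $(\infty,2)$-categories and $I$ a marking of $\tA$. If $\tC$ has $I_b$-lax limits over $\tA_{b\nearrow}$ for all $b\in\tB$, then
\[ F^*\colon\FUN(\tB,\tC)\to\FUN(\tA,\tC)^{I\dlax} \]
has a right adjoint $F_*$, and
\[ (F_*\phi)(b)\simeq\lim\nolimits^{I_b\dlax}_{\tA_{b\nearrow}}\phi\circ\pi_b. \]
In the same way, lax colimits over $\tA_{\nearrow b}$ give a left adjoint. For $I$-oplax transformations, oplax limits over $\tA_{b\searrow}$ give a right adjoint and oplax colimits over $\tA_{\searrow b}$ give a left adjoint.
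\end{thmintro}

Here $\tA_{b\nearrow}=\{b\}\times_{\tB}\AR^{\opl}(\tB)\times_{\tB}\tA$ has as objects the pairs $(a,b\to Fa)$, and $\pi_b$ is its projection to $\tA$. The marking $I_b$ consists of the morphisms over $I$ whose triangle in $\tB$ commutes.\footnote{For both theorems we follow the body of \cite{AHM}. Its introduction displays the square with $\ev_1$, and leaves out the commutativity condition in $I_b$.} The slice $\tA_{\nearrow b}$ uses arrows $Fa\to b$ instead, and the symbol $\searrow$ indicates $\AR^{\lax}$ in place of $\AR^{\opl}$.

The case $\tC=\CATIT$ is due to Abell\'an \cite{Abe}. In \cite{AHM} the adjoint is built as an explicit pushforward of fibrations. That construction uses Theorem~\ref{thm:A}, decorated Gray tensor products, free decorated fibrations, generating cofibrations made from orientals, and exponentiability and smoothness theorems (\S\S3.5--4.6 there). It is then transported to general targets by the lax straightening and lax Yoneda theorems of Abell\'an, Gagna and Haugseng \cite{AGH}.

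Our proof, in \S\ref{sec:kan}, keeps only these last two inputs and adds the presentability of presheaves. For $\tC=\CATI$ the right adjoint exists as soon as $F^*$ preserves colimits. Colimits of fibrations are hard to describe, but limits are easy. The Yoneda embedding extends the statement about limits to \emph{every} target, and for the dual of $\CATI$ it becomes the statement about colimits that we need. The pointwise formula then results from mapping out of representable functors. The pushforward of fibrations is now a consequence:

\begin{corintro}\label{cor:C}
For a functor $F\colon\tA\to\tB$ of small $(\infty,2)$-categories and a marking $I$ of $\tA$, the pullback functor $F^*\colon\FIB_{/\tB}\to\FIB_{/(\tA,I)}$ on $(0,1)$-fibrations has a right adjoint.
\end{corintro}

We do not reprove the results of \cite{AHM} on free fibrations, nor their extension of Corollary~\ref{cor:C} to partial fibrations.

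\section{Preliminaries}

This section lists what we take from the literature. Theorem~\ref{thm:A} uses only the facts on Gray tensor products in \S\ref{sec:gray} and the definitions in \S\ref{sec:dec}. The further inputs for Theorem~\ref{thm:B} are in \S\ref{sec:str}.

\subsection{Gray tensor products and markings}\label{sec:gray}
We keep the conventions of \cite{AHM}. Thus $\FUN(\tA,\tC)$ is the $(\infty,2)$-category of functors, with underlying $\infty$-category $\Fun(\tA,\tC)$ and mapping $\infty$-categories $\Nat(-,-)$, and $C_2$ is the free 2-morphism. The (op)lax variants are defined by
\[ \Map(\tA\otimes\tB,\tC)\simeq\Map(\tA,\FUN(\tB,\tC)^{\lax})\simeq\Map(\tB,\FUN(\tA,\tC)^{\opl}). \]
We put $\AR^{\opl}(\tC)=\FUN([1],\tC)^{\opl}$, and likewise for $\AR^{\lax}$.

A \emph{marking} of $\tA$ is a class $I$ of 1-morphisms, which we may take to contain the equivalences and be closed under composition. The $I$-lax transformations form a wide and locally full sub-$(\infty,2)$-category $\FUN(\tA,\tC)^{I\dlax}$ of $\FUN(\tA,\tC)^{\lax}$. We use the following facts.
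\begin{itemize}
\item[(G1)] The product $\otimes$ is associative and unital, and preserves colimits in each variable \cite{GHL21}. Hence $\FUN(-,\tC)^{\opl}$ takes colimits to limits, $\AR^{\opl}$ preserves limits, and $\AR^{\opl}\AR^{\opl}(\tC)\simeq\FUN([1]\otimes[1],\tC)^{\opl}$.
\item[(G2)] We have $[1]\otimes[1]\simeq[2]\amalg_{[1]}C_2\amalg_{[1]}[2]$, where the source and target of the 2-morphism are glued to the two long edges. Indeed, the square is by definition a thin triangle glued to a non-thin one, and the latter is $C_2\amalg_{[1]}[2]$ by \cite[Proposition 2.3.6]{AGH}. A morphism from $f$ to $g$ in $\AR^{\opl}(\tC)$ is thus a triple $(u,v,vf\Rightarrow gu)$.
\item[(G3)] The fibre of $(\ev_0,\ev_1)\colon\AR^{\opl}(\tC)\to\tC\times\tC$ at $(x,y)$ is naturally $\tC(x,y)$ \cite[\S2.4]{AGH}.
\item[(G4)] Each of $(-)^{\op}$ and $(-)^{\co}$ reverses the order of $\otimes$, and so exchanges lax and oplax transformations \cite[Observation 2.2.11]{AGH}. In particular,
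\[ (\FUN(\tA,\tC)^{I\dlax})^{\coop}\simeq\FUN(\tA^{\coop},\tC^{\coop})^{I\dlax}. \]
\item[(G5)] For the maximal marking, both the $I$-lax and the $I$-oplax transformations give back $\FUN(\tA,\tC)$ \cite[\S\S2.6--2.7]{AGH}. In particular, on $\infty$-categories $\AR^{\opl}$ is the usual arrow $\infty$-category $\Ar$.
\end{itemize}

\subsection{Decorations and fibrations}\label{sec:dec}
Let $p\colon\tE\to\tB$ be a functor. A morphism $f\colon x\to y$ of $\tE$ is \emph{cocartesian} if the functor
\[ \lambda_{f,z}\colon\tE(y,z)\to\tB(py,pz)\times_{\tB(px,pz)}\tE(x,z) \]
is an equivalence for all $z$. A 2-morphism is \emph{cartesian} if each of its whiskerings is a cartesian morphism for the relevant functor $p_{x,z}\colon\tE(x,z)\to\tB(px,pz)$.

A \emph{decoration} consists of a class of 1-morphisms and a class of 2-morphisms, each containing the invertible ones and closed under all compositions. Partial $(0,1)$-fibrations were defined in the introduction. We call $p$ a partial fibration of variance $(1,1)$, $(0,0)$ or $(1,0)$ if $p^{\op}$, $p^{\co}$ or $p^{\coop}$, respectively, is a partial $(0,1)$-fibration.

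\begin{observation}\label{obs:abc}
A decorated functor $p$ is a partial $(0,1)$-fibration if and only if:
\begin{itemize}
\item[(a)] for $x\in\tE$, each decorated morphism out of $px$ has a decorated lift out of $x$;
\item[(b)] each decorated morphism of $\tE$ is cocartesian;
\item[(c)] each functor of $\infty$-categories $p_{x,z}^{\op}$ satisfies (a) and (b) with respect to the decorated 2-morphisms.
\end{itemize}
Indeed, (co)cartesian lifts are unique, so under these conditions every (co)cartesian lift of a decorated cell is decorated. No separate condition on whiskerings is needed, as decorated 2-morphisms are closed under whiskering.
\end{observation}

\begin{defn}
From now on \emph{fibration} means $(0,1)$-fibration. A fibration $p$ is \emph{1-fibred} if its fibres are $\infty$-categories, or equivalently if all $p_{x,z}$ are right fibrations. In that case every 2-morphism is cartesian.

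For a marking $I$ of $\tA$, let $\FIB_{/(\tA,I)}$ be the locally full sub-$(\infty,2)$-category of $(\CATIT)_{/\tA}$ on the fibrations and the functors that preserve cartesian 2-morphisms as well as cocartesian morphisms over $I$. For the maximal marking we write $\FIB_{/\tA}$.
\end{defn}

\subsection{Straightening and the Yoneda embedding}\label{sec:str}
The first result extends the straightening equivalence of \cite{AS,Nui} to lax transformations.

\begin{thm}[{\cite[Proposition 3.5.7]{AGH}}]\label{thm:str}
There is an equivalence
\[ \FUN(\tA,\CATIT)^{I\dlax}\simeq\FIB_{/(\tA,I)}, \]
natural in $(\tA,I)$, under which restriction corresponds to pullback. It identifies $\FUN(\tA,\CATI)^{I\dlax}$ with the full sub-$(\infty,2)$-category of 1-fibred fibrations.
\end{thm}

The functor $\tB(b,-)$ corresponds to $\tB_{b\nearrow}\to\tB$, whose cocartesian morphisms are the commuting triangles \cite[Proposition 4.1.8]{LurG}. Hence $\pi_b\colon\tA_{b\nearrow}\to\tA$ corresponds to $\tB(b,F-)$, and $I_b$ is its class of cocartesian morphisms over $I$.

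\begin{thm}[\cite{Hin,Hei}]\label{thm:psh}
Let $\tB$ be a small $(\infty,2)$-category.
\begin{enumerate}
\item For $G\colon\tB\to\CATI$, evaluation at $\id_b$ is an equivalence $\Nat(\tB(b,-),G)\to G(b)$. In particular, the Yoneda embedding is fully faithful.
\item The $\infty$-category $\Fun(\tB,\CATI)$ is presentable, and its limits and colimits are computed pointwise.
\end{enumerate}
\end{thm}

Part (2) holds because enriched functors form an $\infty$-category of modules in $\Fun(\tB^{\simeq},\mathrm{Cat}_\infty)$, to which \cite[\S4.2.3]{HA} applies.

\begin{thm}[{\cite[Theorem D and Corollary 2.8.5]{AGH}}]\label{thm:yon}
For $\phi\colon\tA\to\tC$ put $\widehat\phi(a,c)=\tC(c,\phi a)$. Let $\widehat I$ consist of the morphisms of $\tA\times\tC^{\op}$ with first component in $I$. Then $\phi\mapsto\widehat\phi$ is a fully faithful functor
\[ \FUN(\tA,\tC)^{I\dlax}\to\FUN(\tA\times\tC^{\op},\CATI)^{\widehat I\dlax}, \]
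natural in $(\tA,I)$.
\end{thm}

\section{The pullback criterion for fibrations}\label{sec:fib}

We compute the maps between two oplax arrows in \S\ref{sec:maps}, and deduce Theorem~\ref{thm:A} in \S\ref{sec:crit}.

\subsection{Maps between oplax arrows}\label{sec:maps}

\begin{propn}\label{prop:hom}
For $f\colon x\to y$ and $g\colon w\to z$ in $\tC$, there is an equivalence
\[ \AR^{\opl}(\tC)(f,g)\simeq\tC(y,z)\times_{\tC(x,z)}\Ar\,\tC(x,z)\times_{\tC(x,z)}\tC(x,w), \]
natural in $\tC$. The right-hand side consists of triples $(v,vf\Rightarrow gu,u)$, and $\ev_0$ is the projection to $u$.
\end{propn}

\begin{proof}
Suppose that to each object of $\tZ$ we have assigned an object of $\tC$. Let $H(\tZ)$ be the corresponding fibre of $\FUN(\tZ,\tC)^{\opl}\to\prod_{\mathrm{ob}\,\tZ}\tC$. By (G3) we have $H([1])\simeq\tC(x,y)$. We compute $H$ on the other pieces in (G2).

The 2-category $C_2$ arises from $[1]\otimes[1]$ by collapsing the two edges $\partial[1]\otimes[1]$. So $H(C_2)$ is the fibre of $\AR^{\opl}(\ev_0,\ev_1)$ at $(\id_x,\id_z)$. Since $\AR^{\opl}$ preserves limits, this is $\AR^{\opl}(\tC(x,z))\simeq\Ar\,\tC(x,z)$. Restriction to the two 1-morphisms of $C_2$ gives source and target.

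From $[2]\simeq[1]\amalg_{[0]}[1]$ we get $H([2])\simeq\tC(x,y)\times\tC(y,z)$. We check that restriction to the long edge is composition. Functors from $[n]$ to $H([1])$ and to $H([2])$ are corepresented, with prescribed values on objects, by the objects $[1]([n])$ and $[2]([n],[n])$ of $\Theta_2$. By the Yoneda lemma, the restriction is induced by endpoint-preserving functors $[1]([n])\to[2]([n],[n])$. These amount to maps $[n]\to[n]\times[n]$, natural in $[n]$. Naturality for the vertices $[0]\to[n]$ forces them to be the diagonals, which corepresent composition.

The gluing in (G2) is also a gluing on sets of objects, so (G1) gives
\[ H([1]\otimes[1])\simeq\bigl(\tC(x,y)\times\tC(y,z)\bigr)\times_{\tC(x,z)}\Ar\,\tC(x,z)\times_{\tC(x,z)}\bigl(\tC(x,w)\times\tC(w,z)\bigr). \]
By (G3) applied to $\AR^{\opl}(\tC)$, the $\infty$-category we want is the fibre of this over $(f,g)\in\tC(x,y)\times\tC(w,z)$.
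\end{proof}

\begin{remark}
This formula, and the idea of deriving it from (G2), come from \cite[\S3.3]{AHM}. It is adjoint to the formula for the Gray cylinder of a suspension; compare \cite[Appendix B]{AM} and \cite{Lou}.
\end{remark}

\subsection{Factoring the comparison functor}\label{sec:crit}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By (G4) it is enough to treat the variance $(0,1)$. Consider
\[ \Phi_p\colon\DAR^{\opl}(\tE)\to\DAR^{\opl}(\tB)\times_{\tB}\tE. \]
This is essentially surjective exactly when condition (a) of Observation~\ref{obs:abc} holds.

Abbreviate $\tE(x,z)$ to $\tE_{xz}$ and $\tB(px,pz)$ to $\tB_{xz}$. Write $\DAr\subseteq\Ar$ for the full subcategory of decorated arrows, and let
\[ \mu_{x,z}\colon\DAr(\tE_{xz})\to\DAr(\tB_{xz})\times_{\tB_{xz}}\tE_{xz} \]
be induced by $p$ and the target functor. Take decorated morphisms $f\colon x\to y$ and $g\colon w\to z$ in $\tE$. By Proposition~\ref{prop:hom}, the effect of $\Phi_p$ on maps from $f$ to $g$ is the composite
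\begin{align*}
\tE_{yz}\times_{\tE_{xz}}\DAr(\tE_{xz})\times_{\tE_{xz}}\tE_{xw}
&\xrightarrow{\ \lambda'\ }\tB_{yz}\times_{\tB_{xz}}\DAr(\tE_{xz})\times_{\tE_{xz}}\tE_{xw}\\
&\xrightarrow{\ \mu'\ }\tB_{yz}\times_{\tB_{xz}}\DAr(\tB_{xz})\times_{\tB_{xz}}\tE_{xw},
\end{align*}
where $\lambda'$ is a base change of $\lambda_{f,z}$ and $\mu'$ is a base change of $\mu_{x,z}$. Hence $\Phi_p$ is fully faithful if (b) holds and all $\mu_{x,z}$ are equivalences.

Conversely, suppose $\Phi_p$ is fully faithful. For $f=\id_x$ and $g=\id_z$ the composite is $\mu_{x,z}$ itself, which is therefore an equivalence. So every $\mu'$, and hence every $\lambda'$, is an equivalence. For $g=\id_z$, the functor $\lambda'$ is the base change of $\lambda_{f,z}$ along the source functor $\DAr(\tE_{xz})\to\tE_{xz}$. This has a section, given by identities, so $\lambda_{f,z}$ is an equivalence. We have shown:
\begin{itemize}
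\item[$(*)$] $\Phi_p$ is an equivalence if and only if (a) and (b) hold and every $\mu_{x,z}$ is an equivalence.
\end{itemize}

For a functor of $\infty$-categories the last condition in $(*)$ is automatic, because the mapping objects are $\infty$-groupoids. Now $\mu_{x,z}^{\op}$ is the functor $\Phi_q$ for the functor of $\infty$-categories $q=p_{x,z}^{\op}$. Applying $(*)$ to $q$, we see that the $\mu_{x,z}$ are equivalences exactly when (c) holds. Thus $\Phi_p$ is an equivalence if and only if (a), (b) and (c) hold.
\end{proof}

\section{Partially lax Kan extensions}\label{sec:kan}

This section does not depend on \S\ref{sec:fib}. In \S\ref{sec:ptwise} we show that pointwise colimits keep their universal property among lax transformations. This gives Kan extensions of $\CATI$-valued functors in \S\ref{sec:cat}, and we pass to arbitrary targets in \S\ref{sec:gen}.

\subsection{Pointwise (co)limits}\label{sec:ptwise}
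All diagrams here are indexed by small $\infty$-categories. A cone in an $(\infty,2)$-category $\tD$ is a \emph{conical limit} if each $\tD(d,-)$ takes it to a limit of $\infty$-categories. \emph{Conical colimits} are defined dually.

\begin{lemma}\label{lem:lim}
Let $k\mapsto\tE_k$ be a diagram of 1-fibred fibrations in $\FIB_{/\tA}$, and let $p\colon\tE\to\tA$ be its limit among $(\infty,2)$-categories over $\tA$. Then $p$ is a 1-fibred fibration, and the limit cone is a conical limit in $\FIB_{/(\tA,I)}$ for every marking $I$.
\end{lemma}

\begin{proof}
The functor $\tE(x,z)\to\tA(px,pz)$ is the limit of the right fibrations $\tE_k(x_k,z_k)\to\tA(px,pz)$, so it is a right fibration. Since limits commute with pullbacks, a morphism of $\tE$ with cocartesian components is cocartesian.

Given $x\in\tE$ and a morphism out of $px$, the space of its lifts out of $x$ with cocartesian components is a limit of contractible spaces, hence contractible. So $p$ is a fibration. By uniqueness of cocartesian lifts, a morphism is cocartesian precisely when all its components are. Therefore the equivalence
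\[ \Fun_{/\tA}(\tX,\tE)\simeq\lim_k\Fun_{/\tA}(\tX,\tE_k) \]
restricts to the full subcategories of functors that preserve cocartesian morphisms over $I$.
\end{proof}

\begin{propn}\label{prop:ptwise}
Let $\tD$ be any $(\infty,2)$-category and $I$ a marking of $\tA$. If a (co)cone in $\Fun(\tA,\tD)$ evaluates to a conical (co)limit at each object of $\tA$, then it is a conical (co)limit in $\FUN(\tA,\tD)^{I\dlax}$.
\end{propn}

\begin{proof}
First consider limits, with $\tD=\CATI$. The cone is then a limit in $\Fun(\tA,\CATI)$. By Lemma~\ref{lem:lim} for the maximal marking, Theorem~\ref{thm:str} identifies it with the cone in that lemma. By the lemma for $I$, it is a conical limit in $\FUN(\tA,\CATI)^{I\dlax}$.

Next consider limits for arbitrary $\tD$, which we may assume small by enlarging the universe. The embedding of Theorem~\ref{thm:yon} takes our cone to a cone in $\Fun(\tA\times\tD^{\op},\CATI)$. This is a pointwise limit, by the definition of conical limits in $\tD$. The first case applies to it, and fully faithful functors reflect conical limits.

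Finally, conical colimits in an $(\infty,2)$-category are the same as conical limits in its $\coop$-dual. By (G4), the claim for colimits is therefore the claim for limits applied to $\tA^{\coop}$ and $\tD^{\coop}$.
\end{proof}

\begin{remark}
For (co)complete $\tD$, this is shown by another method in \cite[\S5.4]{AHM}, but it is not used there to produce Kan extensions. Over an $\infty$-category, the related fact that unstraightening preserves colimits appears in \cite[Appendix A]{Ram}. See also \cite[Appendix B]{BHKK} for its use in constructing cofree fibrations.
\end{remark}

\subsection{Functors to $\infty$-categories}\label{sec:cat}

\begin{propn}\label{prop:exist}
Let $F\colon\tA\to\tB$ be a functor of small $(\infty,2)$-categories, $I$ a marking of $\tA$, and $Y\colon\tA\to\CATI$ a functor. Then the presheaf of $\infty$-categories
\[ T(X)=\Nat^{I\dlax}(XF,Y) \]
on $\FUN(\tB,\CATI)$ is representable.
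\end{propn}

\begin{proof}
Colimits in $\Fun(\tB,\CATI)$ are pointwise, and remain so after restriction along $F$. Colimits of $\infty$-categories are conical in $\CATI$. So $T$ takes colimits to limits by Proposition~\ref{prop:ptwise}. As $\Fun(\tB,\CATI)$ is presentable, the presheaf of $\infty$-groupoids $T(-)^{\simeq}$ is represented by some $G$ and $\epsilon\in T(G)$ \cite[Proposition 5.5.2.2]{HTT}. By the Yoneda lemma, $\epsilon$ determines a map of presheaves of $\infty$-categories $\Nat(X,G)\to T(X)$, which is an equivalence on cores.

It remains to see that this is an equivalence on spaces of arrows. Let $\tX\to\tB$ and $\tY\to\tA$ be the fibrations for $X$ and $Y$, and let $[1]\times X$ correspond to $[1]\times\tX\to\tB$. The cocartesian morphisms of $[1]\times F^*\tX$ are those of its two ends. Hence the equivalence
\[ \Fun_{/\tA}([1]\times F^*\tX,\tY)\simeq\Ar\,\Fun_{/\tA}(F^*\tX,\tY) \]
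restricts to show that the canonical map $T([1]\times X)\to\Ar\,T(X)$ is an equivalence. The same argument applies to $\Nat(-,G)$. So the map on spaces of arrows at $X$ is the map on cores at $[1]\times X$, which is an equivalence.
\end{proof}

To compute the representing object we use the following lemma.

\begin{lemma}\label{lem:weight}
Let $\pi\colon\tW\to\tA$ be the fibration for $W\colon\tA\to\CATI$, and let $J$ be its class of cocartesian morphisms over a marking $I$. For $X,Y\colon\tA\to\CATI$ there is an equivalence
\[ \Nat^{I\dlax}(W\times X,Y)\simeq\Nat^{J\dlax}(X\pi,Y\pi), \]
natural in $X\in\FUN(\tA,\CATI)$.
\end{lemma}

\begin{proof}
Let $\tX$ and $\tY$ be the fibrations for $X$ and $Y$. Then $\tW\times_{\tA}\tX$ corresponds to $W\times X$ as a fibration over $\tA$, by Lemma~\ref{lem:lim}, and to $X\pi$ as a fibration over $\tW$. The universal property of the pullback gives
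\[ \Fun_{/\tA}(\tW\times_{\tA}\tX,\tY)\simeq\Fun_{/\tW}(\tW\times_{\tA}\tX,\tW\times_{\tA}\tY). \]
By Theorem~\ref{thm:str}, the two sides of the lemma are full subcategories of these. Both are cut out by the same condition: each pair of cocartesian morphisms in $\tW$ and $\tX$ over a morphism in $I$ must go to a cocartesian morphism of $\tY$.
\end{proof}

\begin{remark}
For maximal $I$ and terminal $X$, the lemma expresses weighted limits as partially lax limits. That idea goes back to Street \cite{Str}, and to \cite{GHL25} for $(\infty,2)$-categories. The base change argument is the one used for this case in \cite[\S5.2]{AHM}.
\end{remark}

\subsection{General targets}\label{sec:gen}
Like \cite{AHM}, we reach an arbitrary target $\tC$ by treating $\tC^{\op}$ as a parameter. Write $h_c=\tC(-,c)$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume that $\tA$, $\tB$ and $\tC$ are small. Fix $\phi\colon\tA\to\tC$, and let $\ell_b$ be the $I_b$-lax limit of $\phi\pi_b$. Applying Proposition~\ref{prop:exist} to $F\times\id_{\tC^{\op}}$, $\widehat I$ and $\widehat\phi$, we get $G\colon\tB\times\tC^{\op}\to\CATI$ and a natural equivalence
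\begin{equation}\label{eq:G}
\Nat(X,G)\simeq\Nat^{\widehat I\dlax}\bigl(X\circ(F\times\id),\widehat\phi\bigr).
\end{equation}

We claim that $G(b,-)\simeq h_{\ell_b}$. Naturally in $c\in\tC$, we have
\begin{align*}
\Nat(h_c,G(b,-))
&\simeq\Nat(\tB(b,-)\times h_c,\,G)\\
&\simeq\Nat^{\widehat I\dlax}(\tB(b,F-)\times h_c,\,\widehat\phi)&&\text{by \eqref{eq:G}}\\
&\simeq\Nat^{\widehat{I_b}\dlax}(\widehat{\underline c},\,\widehat{\phi\pi_b})&&\text{by Lemma~\ref{lem:weight}}\\
&\simeq\Nat^{I_b\dlax}(\underline c,\,\phi\pi_b)&&\text{by Theorem~\ref{thm:yon}}\\
&\simeq\tC(c,\ell_b).
\end{align*}
The first line, read from right to left, is restriction along $\id_b$. It is an equivalence because evaluation at identities identifies both sides with $G(b,c)$. In the third line the lemma is applied to the fibration $\pi_b\times\id_{\tC^{\op}}$. This corresponds to $(a,c')\mapsto\tB(b,Fa)$, and its cocartesian morphisms over $\widehat I$ form the class $\widehat{I_b}$.

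Let $t\colon h_{\ell_b}\to G(b,-)$ correspond to $\id_{\ell_b}$. By the Yoneda lemma, the inverse of the displayed equivalence is composition with $t$. So $t$ is an equivalence at each $c$, which proves the claim.

As the Yoneda embedding is fully faithful, it follows that $G\simeq\widehat\psi$ for a functor $\psi\colon\tB\to\tC$ with $\psi(b)\simeq\ell_b$. Now take $X=\widehat\chi$ in \eqref{eq:G} and apply Theorem~\ref{thm:yon} on both sides. This gives
\[ \Nat(\chi,\psi)\simeq\Nat^{I\dlax}(\chi F,\phi), \]
naturally in $\chi\in\FUN(\tB,\tC)$. Thus $\Nat^{I\dlax}(F^*-,\phi)$ is representable for every $\phi$. So $F^*$ has a right adjoint, whose value $F_*\phi=\psi$ satisfies the stated formula.

The remaining three statements follow from (G4) by dualizing $\tA$, $\tB$ and $\tC$ simultaneously. Applying $\co$ gives the oplax right adjoint and turns $\tA_{b\nearrow}$ into $\tA_{b\searrow}$. Applying $\coop$ gives the lax left adjoint and $\tA_{\nearrow b}$. Applying $\op$ gives the oplax left adjoint and $\tA_{\searrow b}$.
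\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
By Theorems~\ref{thm:B} and~\ref{thm:str}, it suffices to know that $\CATIT$ has $J$-lax limits for every small marked $(\tK,J)$. We recall the argument from \cite[\S5.3]{AHM}. Let $\tE\to\tK$ be the fibration for a diagram. The $J$-lax cones with vertex $\tZ$ are the morphisms $\tZ\times\tK\to\tE$ in $\FIB_{/(\tK,J)}$. Since cartesian 2-morphisms are closed under whiskering, a functor over $\tK$ is such a morphism exactly when its restriction to each $\{z\}\times\tK$ is one. So the limit is the full sub-$(\infty,2)$-category of $\FUN_{/\tK}(\tK,\tE)$ on the sections that are morphisms in $\FIB_{/(\tK,J)}$.
\end{proof}

\begin{thebibliography}{BHKK25}

\bibitem[Abe23]{Abe}
F.~Abell\'an, \emph{Comparing lax functors of $(\infty,2)$-categories}, arXiv:2311.12746.

\bibitem[AGH25]{AGH}
F.~Abell\'an, A.~Gagna and R.~Haugseng, \emph{Straightening for lax transformations and adjunctions of $(\infty,2)$-categories}, Selecta Math. (N.S.) 31 (2025), Paper No.~85.

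\bibitem[AHM26]{AHM}
F.~Abell\'an, R.~Haugseng and L.~Martini, \emph{Free fibrations, lax colimits and Kan extensions for $(\infty,2)$-categories}, arXiv:2602.07604.

\bibitem[AM20]{AM}
D.~Ara and G.~Maltsiniotis, \emph{Joint et tranches pour les $\infty$-cat\'egories strictes}, M\'em. Soc. Math. Fr. 165 (2020).

\bibitem[AS23]{AS}
F.~Abell\'an and W.~H. Stern, \emph{2-cartesian fibrations II: A Grothendieck construction for $\infty$-bicategories}, arXiv:2201.09589.

\bibitem[BHKK25]{BHKK}
A.~Bianchi, K.~Hilman, D.~Kirstein and C.~Kremer, \emph{Poincar\'e duality pairs of $\infty$-categories}, arXiv:2510.20646.

\bibitem[GH26]{GH}
D.~Gepner and H.~Heine, \emph{Fibrations in oriented category theory}, arXiv:2607.18418.

\bibitem[GHL21]{GHL21}
A.~Gagna, Y.~Harpaz and E.~Lanari, \emph{Gray tensor products and lax functors of $(\infty,2)$-categories}, Adv. Math. 391 (2021), Paper No.~107986.

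\bibitem[GHL25]{GHL25}
A.~Gagna, Y.~Harpaz and E.~Lanari, \emph{Marked limits in $(\infty,2)$-categories}, Doc. Math., published online (2025).

\bibitem[Hei23]{Hei}
H.~Heine, \emph{An equivalence between enriched $\infty$-categories and $\infty$-categories with weak action}, Adv. Math. 417 (2023), Paper No.~108941.

\bibitem[Hin20]{Hin}
V.~Hinich, \emph{Yoneda lemma for enriched $\infty$-categories}, Adv. Math. 367 (2020), Paper No.~107129.

\bibitem[Lou24]{Lou}
F.~Loubaton, \emph{Categorical theory of $(\infty,\omega)$-categories}, arXiv:2406.05425.

\bibitem[Lur09a]{HTT}
J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[Lur09b]{LurG}
J.~Lurie, \emph{$(\infty,2)$-categories and the Goodwillie calculus I}, arXiv:0905.0462.

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Nui24]{Nui}
J.~Nuiten, \emph{On straightening for Segal spaces}, Compos. Math. 160 (2024), 586--656.

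\bibitem[Ram22]{Ram}
M.~Ramzi, \emph{A monoidal Grothendieck construction for $\infty$-categories}, arXiv:2209.12569.

\bibitem[Str76]{Str}
R.~Street, \emph{Limits indexed by category-valued 2-functors}, J. Pure Appl. Algebra 8 (1976), 149--181.

\end{thebibliography}
\end{document}
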